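\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Polychromatic Coloring for Half-Planes via Circular Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Smorodinsky and Yuditsky: a
finite planar point set has a $k$-coloring in which all $k$ colors
appear in each half-plane with $2k-1$ or more points, and $2k-1$
cannot be lowered. The proof rests on one observation. The directions
in which a given vertex of the convex hull is among the $t$ highest
points form an arc of the circle. A minimal cover of the circle by
these arcs then supplies a color class. The argument has no case
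analysis and does not assume general position. It also yields the
extension to pseudo-half-planes due to Keszegh and P\'alv\"olgyi.
\end{abstract}

\section{Introduction}

The subject of this note is how to split a finite planar point set
into $k$ classes, each of which meets all half-planes that hold
sufficiently many of the points.

We first fix the terminology. A \emph{$k$-coloring} of a set $P$ is a
map from $P$ to $\{1,\ldots,k\}$. A region, or a subset of $P$, is
\emph{polychromatic} if all $k$ colors occur in it. Let $\HH$ be the
family of half-planes. These may be open or closed, since both kinds
cut the same subsets out of a finite set. We write $f_{\HH}(k)$ for
the least $m$ such that every finite $P\subset\RR^2$ has a
$k$-coloring in which each $h\in\HH$ with $|h\cap P|\geq m$ is
polychromatic.

After a quadratic upper bound by Pach and T\'oth~\cite{PT07} and the
bound $4k-1$ by Aloupis~\emph{et al.}~\cite{ACCLS09}, Smorodinsky and
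Yuditsky~\cite{SY12} determined that $f_{\HH}(k)=2k-1$. From this they
derived a bound for the dual problem of coloring half-planes, as well
as small $\epsilon$-nets. Keszegh and P\'alv\"olgyi~\cite{KP19}
extended the theorem to pseudo-half-planes. See the
survey~\cite{DKPPT25} for the wider context.

\paragraph{Earlier proofs}
The method of~\cite{SY12} is to remove one color class at a time. The
class is a set of convex hull vertices with one or two points in each
half-plane that contains exactly $2k-1$ points. Such a set is now
called a \emph{$2$-shallow hitting set}~\cite{KP19,PU23}, and the
difficulty of the theorem lies in showing that one exists.

In~\cite{SY12} the points are perturbed into general position and a
minimal hitting set of hull vertices is chosen. If a half-plane
contained three of its points, minimality would give a second
half-plane containing only the middle one. This is refuted by
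examining where the two boundary lines can cross. The proof
in~\cite{KP19} follows the same plan abstractly. It first shows that
each hyperedge has an ``unskippable'' vertex, and then distinguishes
cases according to whether vertices are top or bottom and whether
hyperedges face up or down.

\paragraph{Our results}
We give a simpler proof that $f_{\HH}(k)=2k-1$. We keep the induction
of~\cite{SY12} and its use of a minimal set of hull vertices, and we
replace the argument for shallowness. Instead of comparing two
half-planes, we follow a single hull vertex while the upward direction
makes a half-turn. The vertex goes from highest to lowest and never
regains a place. The problem thereby becomes one of covering a circle
by arcs, and shallowness is just the fact that a minimal cover by arcs
covers no point three times. No perturbation, no trimming of
half-planes to an exact size, and no analysis of crossing lines is
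needed.

The complete proof is in Section~\ref{sec-main}. In
Section~\ref{sec-pseudo}, which is not needed for half-planes, the same
argument proves the theorem of~\cite{KP19} without its lemma on
unskippable vertices and without its case analysis.

Minimal covers by intervals are a familiar tool in this area.
Aloupis~\emph{et al.}~\cite{ACCLOR10} and Gibson and
Varadarajan~\cite[Section~2.1]{GV09} use interval covers for translates
of a wedge, where every point determines an interval of a level curve.
Liu and Wang~\cite{LW25} compute smallest hitting sets for half-planes
through covers by circular arcs, with a point giving rise to several
arcs in general. To our knowledge, the single arc of a hull vertex has
not previously been used to prove the coloring theorem.

\section{Coloring Points with Respect to Half-Planes}\label{sec-main}

\begin{theorem}[Smorodinsky and Yuditsky~\cite{SY12}]\label{thm-main}
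For every $k\geq1$ we have $f_{\HH}(k)=2k-1$.
\end{theorem}

For the lower bound we use the example of~\cite{SY12}. Take $2k-1$
points on the parabola $y=x^2$. In any $k$-coloring some color is used
at most once, so there is a point $p$ such that the other $2k-2$ points
avoid this color. The open half-plane above the tangent at $p$ contains
exactly those $2k-2$ points. Hence $f_{\HH}(k)\geq 2k-1$. Adding points
below all the tangents gives examples of every larger size.

We turn to the upper bound. A \emph{direction} is a point $u$ of the
unit circle, and the \emph{height} of a point $p$ in direction $u$ is
$\langle p,u\rangle$. Given a finite set $P$ and an integer $t\geq1$,
define the set of \emph{top points}
\[
T(u)=\{p\in P:\ \text{fewer than $t$ points of $P$ are strictly higher
than $p$ in direction $u$}\}.
\]
If $|P|\geq t$, this set consists of $t$ highest points together with
any points tied with them.

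\begin{lemma}\label{lem-arcs}
For every finite nonempty $P\subset\RR^2$ and every $t\geq1$, there is
a set $N\subseteq P$ such that $1\leq|N\cap T(u)|\leq2$ for all
directions $u$.
\end{lemma}

\begin{proof}
Let $p$ be a vertex of the convex hull of $P$, so that $p$ is the
unique highest point in some direction $v$. Rotate $u$ from $v$ to
$-v$, in either sense. Every other point $q$ starts lower than $p$,
ends higher than $p$, and is level with $p$ only once, namely when $u$
is perpendicular to $q-p$. Thus the number of points strictly higher
than $p$ starts at zero and never decreases. It follows that
\[
A_p=\{u:\ p\in T(u)\}
\]
is a closed arc around $v$, possibly the whole circle.

These arcs cover the circle, because in each direction the greatest
height is attained at a vertex. Let $N$ be an inclusion-minimal set of
vertices whose arcs cover the circle. No direction $u$ lies in three of
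these arcs: an arc reaching farthest clockwise from $u$ and an arc
reaching farthest counterclockwise from $u$ would together cover all
three, leaving one redundant. So each $u$ lies in $A_p$ for one or two
points $p\in N$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
We use induction on $k$. There is nothing to prove if $k=1$ or $P$ is
empty. Otherwise apply Lemma~\ref{lem-arcs} with $t=2k-1$. Give the
points of $N$ the color $k$, and color $P\setminus N$ with
$1,\ldots,k-1$ by the induction hypothesis.

Let $h$ be a half-plane with $|h\cap P|\geq t$, and let $u$ be its
inward unit normal. A point outside $h$ is strictly lower than all the
points of $h\cap P$, so $T(u)\subseteq h$. Since $|T(u)|\geq t$, the
lemma shows that $h$ contains a point of $N$ and at least
$t-2=2(k-1)-1$ points of $P\setminus N$. Therefore $h$ contains the
color $k$ and, by induction, all the other colors.
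\end{proof}

\noindent{\bf Remark:} The restriction to hull vertices matters. If $P$
consists of the vertices of an equilateral triangle and its center, and
$t=2$, then the center is a top point on three disjoint arcs of
directions. The recursion avoids such points, since it considers the
arc of a point only once that point has become a hull vertex of the
uncolored set.

\section{Coloring Points with Respect to Pseudo-Half-Planes}
\label{sec-pseudo}

We use the combinatorial definition of Keszegh and
P\'alv\"olgyi~\cite{KP19}. A family $\FF$ of subsets of a finite
linearly ordered set $V$ is \emph{ABA-free} if there are no
$A,B\in\FF$ and $w<x<y$ with $w,y\in A\setminus B$ and
$x\in B\setminus A$. The members of $\FF$ and their complements in $V$
are called \emph{pseudo-half-planes}.

\begin{theorem}[Keszegh and P\'alv\"olgyi~\cite{KP19}]\label{thm-pseudo}
If $\FF$ is an ABA-free family on $V$, then $V$ has a $k$-coloring in
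which every pseudo-half-plane with at least $2k-1$ elements is
polychromatic.
\end{theorem}

All we need is a substitute for the rotating direction. It is provided
by a variant of the circular sequences of Goodman and
Pollack~\cite{GP84}. The construction starts by ordering the members of
$\FF$, as is also done in~\cite[Section~2]{KP19}.

\begin{proposition}\label{prop-orders}
If $\FF$ is ABA-free, then for $s=|\FF|+1$ there are linear orders
$\pi_i$ of $V$, indexed by the integers modulo $2s$, such that:
\begin{enumerate}
\item[(i)] for every $i$, each pair of elements changes its relative
order exactly once along $\pi_i,\pi_{i+1},\ldots,\pi_{i+s}$;
\item[(ii)] each pseudo-half-plane is an initial segment of some
$\pi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
List $\FF$ lexicographically as $F_1,\ldots,F_{s-1}$, so that for $i<j$
the least element of the symmetric difference $F_i\triangle F_j$ lies
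in $F_i$. Let $\pi_0$ be the increasing order of $V$. In step $i$, for
$1\leq i<s$, obtain $\pi_i$ from $\pi_{i-1}$ by moving $F_i$ to the
front, keeping the order within $F_i$ and within $V\setminus F_i$. For
$0\leq i<s$, let $\pi_{i+s}$ be the reverse of $\pi_i$. Then $\pi_i$
begins with $F_i$ and $\pi_{i+s}$ begins with $V\setminus F_i$, which
gives~(ii).

Let $x<y$. Since $\pi_s$ is the reverse of $\pi_0$, the element $y$
overtakes $x$ in some step $i\leq s$. Take the first such step, and
suppose that $x$ overtakes $y$ in a step $j$ with $i<j\leq s$. Then
$j<s$, because $y$ precedes $x$ in $\pi_s$. Hence
$y\in F_i\setminus F_j$ and $x\in F_j\setminus F_i$. The least element
$w$ of $F_i\triangle F_j$ lies in $F_i\setminus F_j$, so $w<x<y$
violates ABA-freeness. Thus, in a full cycle, $x$ and $y$ change order
in steps $i$ and $i+s$ only, which gives~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pseudo}]
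We may assume that $k\geq2$ and $|V|\geq t=2k-1$. Let $T(i)$ consist of
the first $t$ elements of $\pi_i$. Suppose that $p$ is first in some
order $\pi_j$. By~(i), as $i$ moves from $j$ to $j+s$ in either sense,
every other element overtakes $p$ once and stays ahead of it. So
$\{i:p\in T(i)\}$ is an arc of the cycle of indices. These arcs cover
the cycle, since each order has a first element. As in
Lemma~\ref{lem-arcs}, a minimal subcover gives a set $N$ with
$1\leq|N\cap T(i)|\leq2$ for all $i$.

By~(ii), a pseudo-half-plane with at least $t$ elements contains some
$T(i)$. It therefore contains an element of $N$ and at least $2k-3$
elements of $V\setminus N$. Give $N$ the color $k$, and apply induction
to the family $\{F\setminus N:F\in\FF\}$ on $V\setminus N$, which is
again ABA-free.
\end{proof}

\end{document}
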